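# Higgs Vacuum Decay with Vector-like Fermions at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete fermionic two-loop correction to the decay rate of the electroweak vacuum, in the standard model extended by vector-like fermions (VLF) that are light compared with the inverse bounce size. The result is exact in the ratios of the Yukawa and gauge couplings to the Higgs quartic. It includes Higgs, Goldstone, $W$, $Z$, photon and gluon exchange, the shift of the bounce by tadpoles, and its deformation by the running couplings. On the sphere, all fermionic self-energies follow from three recurrences, and the correction reduces to single sums. For VLFs without Yukawa couplings, in any representation, we obtain a closed form. The ultraviolet poles reproduce the known two-loop renormalization group functions, and the finite parts agree with flat-space calculations in several limits. The only two-loop graphs we omit are the irreducible ones without fermion lines, which are the same with and without VLFs.

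## 1 Introduction

For the measured Higgs and top masses, the quartic coupling $\lambda$ of the standard model (SM) runs negative at high scales and the electroweak (EW) vacuum is metastable [1]. Gopalakrishna and Velusamy [2] showed that the gauge charges of VLFs raise $\lambda$, sometimes enough for absolute stability, while sizeable Yukawa couplings lower it. They estimated the tunneling probability from the classical action in the renormalization group improved potential, with a prefactor fixed on dimensional grounds. Two-loop scans of the stable region followed [3,4].

The tunneling rate is known less precisely than the running. Per unit four-volume it is an integral over the size $R$ of the Fubini–Lipatov bounce [5],
$$
\frac{dP_{\rm tunl}}{dV_4}=\int\frac{dR}{R^5}\,e^{-S_0-S_1-S_2-\dots},\qquad S_0=\frac{8\pi^2}{3|\lambda|}. \tag{1}
$$
The one-loop term $S_1$ is known in the SM [6,7,9] and with VLFs [8]. The two-loop term $S_2$ cannot be read off from the two-loop effective potential, because gradient terms enter at the same order [10]. It has been studied in scalar theories [11]. In the closest work to ours, Abu-Ajamieh [12] recently computed the top–gluon contribution by mapping the bounce to a sphere, leaving the other interactions and their saddle-point shifts aside. We claim no priority for the gluon term, and have not compared ours with that paper term by term.

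Here we compute every term of $S_2$ that depends on the fermions. This fixes the whole explicit effect of VLFs on the two-loop rate, and also gives the complete contribution of the SM fermions. The map to the sphere is due to Refs. [5,13], and position-dependent couplings are treated as in Ref. [14]. Two-loop sphere integrals have been obtained for massive scalars, using difference equations [15], and for massless gauge theories [16].

In Sec. 2 we define the models. In Sec. 3 we describe the method and give the result, which we evaluate in closed form in Sec. 4 for VLFs without Yukawa couplings. Sec. 5 contains comparisons with known limits, and Sec. 6 our conclusions. The derivations are in Appendices A–C.

## 2 Fermion content and running couplings

We take the potential $\lambda h^4/4$ with $\lambda<0$. We neglect the Higgs mass parameter, gravity, and all SM Yukawa couplings except $y_t$. We consider bounces with $M_{VL}R\ll1$ and drop the vector-like masses $M_{VL}$.

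By a *pair* $i$ we mean a Weyl doublet and a Weyl singlet joined by a Yukawa coupling $y_i$. Its color representation has dimension $N_i$ and Casimir $C_i$, and its hypercharges are $Y_{Li},Y_{Ri}$. Each field belongs to at most one pair. The top quark is one pair. A VLF family of Ref. [2], with the interaction $-\tilde y\,\bar\chi\cdot H^*\xi+{\rm h.c.}$, consists of the two pairs $(\chi_L,\xi_R)$ and $(\chi_R,\xi_L)$, each with $y_i=\tilde y$.

Fermions outside the pairs may be in any representation. We define
$$B_2=\tfrac23\sum T_3^2,\qquad B_Y=\tfrac23\sum Y^2,$$
summing over all Weyl components. In the SM, $B_2=4$ and $B_Y=20/3$.

With $\kappa=1/16\pi^2$, the one-loop Landau-gauge anomalous dimension and the $\beta$-functions are
$$
\begin{aligned}
\gamma_h&=\kappa\Big[\sum_iN_iy_i^2-\tfrac94g^2-\tfrac34g'^2\Big],\\
\beta_\lambda&=4\gamma_h\lambda+\kappa\Big[24\lambda^2-2\sum_iN_iy_i^4+\tfrac34g^4+\tfrac38(g^2+g'^2)^2\Big],\\
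\beta_{y_i}&=y_i\Big[\gamma_h+\kappa\big(\tfrac32y_i^2-6C_ig_3^2-6Y_{Li}Y_{Ri}g'^2\big)\Big],\\
\beta_g&=\kappa\big(B_2-\tfrac{43}6\big)g^3,\qquad \beta_{g'}=\kappa\big(B_Y+\tfrac16\big)g'^3 .
\end{aligned}\tag{2}
$$
The Higgs mass parameter has anomalous dimension $\gamma_m=12\kappa\lambda+2\gamma_h$. We write $\dot\beta_\lambda=d\beta_\lambda/d\ln\mu$, evaluated with Eq. (2). For the couplings $c=(y_i,g,g')$ we also need the bilinear form
$$
\Xi(c,\hat c)=\kappa\Big[\sum_iN_i\,y_i\hat y_i-\tfrac92\,g\hat g-\tfrac32\,g'\hat g'\Big]. \tag{3}
$$

## 3 Tunneling from the EW vacuum at two loops

### 3.1 Method of computing the rate

The bounce is $h=\sqrt{2/|\lambda|}\,\Omega$, where $\Omega=2R/(R^2+\rho^2)$ and $\rho$ is the Euclidean radius. Multiplying the flat metric by $\Omega^2$ gives the unit sphere, with polar angle defined by $\rho=R\tan(\theta/2)$.

In $d=4-2\epsilon$ dimensions this Weyl transformation is an exact rewriting of the bare action. The Higgs field acquires the squared mass $r=d(d-2)/4$, and the bare $\lambda$, $y_i^2$ and squared gauge couplings are multiplied by $\Omega^{-2\epsilon}$. We write
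$$
\Omega=\bar\mu\,e^{s},\qquad \bar\mu=\frac{2e^{-5/6}}{R},\qquad s=\ln\cos^2\frac\theta2+\frac56 , \tag{4}
$$
so that $s$ has zero mean on $S^4$. All couplings below, including those in $S_0$ and $S_1$, are $\overline{\rm MS}$ couplings at the scale $\bar\mu$.

We introduce collective coordinates by the Faddeev–Popov procedure. We impose $\nabla\cdot A=0$ on the sphere and set to zero the constant modes of the three Goldstone fields. The position and size of the bounce are defined by setting to zero the five $\ell=1$ harmonics of $h$. These conditions respect the rotations of the sphere and contain no fermion fields. For a constant field $h=\phi$, their Jacobian is proportional to $\phi^8$. All graphs are normalized to the false vacuum $\phi=0$.

At $s=0$ the bounce is the constant $\phi^2=r/|\lambda|$. In four dimensions we label harmonics by
$$j=\ell+\tfrac32,\qquad \Lambda=(\ell+1)(\ell+2),\qquad L=\Lambda-2 .$$
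Each boson has the propagator $1/(\Lambda+b)$. For the Higgs, $b=-6$ and $\ell\ne1$. For the Goldstone fields, $b=-2$ and $\ell\neq0$. The vectors are transverse, with $\ell\ge1$. For $W$ and $Z$, and for the squared mass of the massive fermion in pair $i$, we have
$$
b_W=\frac{g^2}{2|\lambda|},\qquad b_Z=\frac{g^2+g'^2}{2|\lambda|},\qquad x_i=\frac{y_i^2}{|\lambda|}. \tag{5}
$$

The two-loop exponent then separates as
$$
S_2=S_{\rm bos}+S_{\rm ex}+S_{\rm tad}+S_{\rm run}. \tag{6}
$$

- $S_{\rm bos}$ collects the irreducible graphs at $s=0$ that have no fermion line, including Jacobian vertices. It depends only on $\lambda,g,g'$.
- $S_{\rm ex}$ collects the remaining irreducible graphs at $s=0$. Each is a boson propagator closed on a one-loop fermionic self-energy.
- $S_{\rm tad}$ consists of two one-loop tadpoles joined by a Higgs propagator. Rotation invariance allows only $\ell=0$ in this propagator.
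- $S_{\rm run}$ is the dependence on $s$. The term linear in $s$ vanishes by rotation invariance. Each power of $s$ comes with a factor $\epsilon$ and two loops give at most $1/\epsilon^2$, so only the quadratic term remains.

We compute the last three.

### 3.2 Results

The self-energies are built from
$$
t(x)=(1+x)\big[\psi(2+i\sqrt x)+\psi(2-i\sqrt x)-1\big]-\tfrac32 ,
$$
where $\psi$ is the digamma function. Starting from $P_0=K_0=t$ and $Q_0=t+2x\,t'$, define three sequences by
$$
\begin{aligned}
(\ell^2+4x)P_\ell&=\ell(\ell+2)Q_{\ell-1}+4xt+\ell\big[(\ell+1)^2+2x\big],\\
(\ell+1)(\ell+3)Q_{\ell+1}&=\big[(\ell+3)^2+4x\big]P_\ell-4xt+(\ell+3)\big[(\ell+2)^2+2x\big],\\
(\ell+2)(\ell^2+x)K_\ell&=\ell\big[(\ell+2)^2+x\big]K_{\ell-1}+2xt+\ell(\ell+2)\big[(\ell+1)^2+x\big].
\end{aligned}\tag{7}
$$
These describe the Higgs ($Q$), the neutral Goldstone ($P$) and the charged Goldstones ($K$). The vector, axial and $W$ channels are
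$$
\begin{aligned}
V_\ell&=2P_\ell+\frac{4x}{L}(t-P_\ell)+\frac\Lambda3+1+2x,\\
A_\ell&=2Q_\ell+\frac\Lambda3+1+2x,\\
M_\ell&=2K_\ell+\frac{x}{L}(t-K_\ell)+\frac\Lambda3+1+x .
\end{aligned}\tag{8}
$$
A superscript $0$ denotes the value at $x=0$. It is $\Lambda[\psi(\ell+2)-1]-\frac12$ for $Q,P,K$, and $\Lambda[2\psi(\ell+2)-\frac53]$ for $V,A,M$.

The renormalized two-loop function in channel $X$ is
$$
I_X(x,b)={\rm fp}\sum_\ell 2j\,w_\ell\Big[\frac{X_\ell}{\Lambda+b}-\frac{X^0_\ell}{\Lambda}\Big]+\Delta_X . \tag{9}
$$
For $Q,P,K$ we have $w_\ell=\Lambda$ and $\ell\ge0$, and the first fraction is omitted when $\Lambda+b=0$. For $V,A,M$ we have $w_\ell=L$ and $\ell\ge1$. The local term $\Delta_X$ is given in Table 1.

The finite part fp is the constant term at $\delta=0$ of the sum with $j^{-\delta}$ inserted. In practice one subtracts the terms $j\ln j$, $j$, $j^{-1}\ln j$ and $j^{-1}$, which follow from Eq. (B1), and restores them with Hurwitz zeta functions. The remainder falls like $j^{-3}\ln j$.

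**Table 1.** Coefficients in $\Delta_X$.

| $X$ | $xt$ | $x^2$ | $xb$ | $b^2$ | $x$ | $b$ |
|---|---|---|---|---|---|---|
| $Q$ | −5/2 | 7/4 | 9/2 | −5/4 | −25/24 | 11/12 |
| $P$ | 3/2 | −1/4 | −1/2 | −5/4 | 9/8 | 11/12 |
| $K$ | −1/4 | 1/8 | 1 | −5/4 | 1/48 | 11/12 |
| $V$ | 5 | −5/2 | −7 | −5/3 | −11/4 | −35/9 |
| $A$ | 1 | −1/2 | 6 | −5/3 | 41/4 | −35/9 |
| $M$ | 3/2 | 3/4 | −1/4 | −5/3 | 15/8 | −35/9 |

Let $I_0(b)=I_V(0,b)$ and $\hat I_X(x,b)=I_X(x,b)-I_0(b)$. Let $e_i$ be the photon coupling of the massive fermion in pair $i$, and $\gamma^\mu(g_{Vi}+g_{Ai}\gamma_5)$ its $Z$ vertex. Define
$$
D_W=B_2g^2,\qquad D_Z=\frac{B_2g^4+B_Yg'^4}{g^2+g'^2}.
$$
Our main result is
$$
S_{\rm ex}=-\frac\kappa6\sum_iN_iE_i-\frac\kappa4\big[2D_WI_0(b_W)+D_ZI_0(b_Z)\big], \tag{10}
$$
$$
\begin{aligned}
E_i={}&y_i^2\big[I_Q(x_i,-6)+I_P(x_i,-2)+2I_K(x_i,-2)\big]+2(C_ig_3^2+e_i^2)\,I_V(x_i,0)\\
&+2g_{Vi}^2\,\hat I_V(x_i,b_Z)+2g_{Ai}^2\,\hat I_A(x_i,b_Z)+g^2\,\hat I_M(x_i,b_W),
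\end{aligned}\tag{11}
$$
$$
S_{\rm tad}=\frac1{16S_0}\Big[-\frac23\sum_iN_ix_i\,t(x_i)+\frac{208}{15}-16\gamma_E+2U(b_W)+U(b_Z)\Big]^2, \tag{12}
$$
$$
S_{\rm run}=S_0\Big[\frac{13}{72}\frac{\dot\beta_\lambda}{|\lambda|}-\frac{19}{720}\frac{\beta_\lambda^2}{\lambda^2}-\frac54\frac{\gamma_h\beta_\lambda}{|\lambda|}-\Xi(c,\beta)-\frac12\gamma_m\,\Xi(c,c)\Big]. \tag{13}
$$
Here $\gamma_E$ is Euler's constant, and
$$
U(b)=\tfrac16\big[3b(b+2)\Phi-b^2-5b+6\big],\qquad \Phi=\psi(\tfrac12+\nu)+\psi(\tfrac12-\nu),\qquad \nu^2=\tfrac14-b .
$$
No expansion in $x_i$, $b_W$ or $b_Z$ has been made. Eqs. (12) and (13) include their purely bosonic parts.

## 4 VLFs without Yukawa couplings

This is the case in which VLFs lift $\lambda$ through their gauge charges [2,3]. They enter Eqs. (10)–(13) only through $B_2$ and $B_Y$.

To evaluate $I_0$, put $n=\ell+2$. The summand of Eq. (9) is
$$-b\,\big[2\psi(n)-\tfrac53\big]\Big[2j-(b+2)\sum_\pm\frac1{n-\frac12\pm\nu}\Big].$$
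We extend the sum to $n=1$ and subtract the added term, $2[2\psi(1)-\frac53]$. For sums over $n\geq1$,
$$
{\rm fp}\sum2j=\tfrac1{12},\qquad {\rm fp}\sum2j\,\psi(n)=0,\qquad {\rm fp}\sum\frac1{n+a}=-\psi(1+a),
$$
$$
{\rm fp}\sum\frac{\psi(n)}{n+a}=\tfrac12\big[\psi'(1+a)-\psi(1+a)^2\big]-\frac{\pi^2}6 .
$$
The last identity holds because both sides decrease by $\psi(a+2)/(a+1)$ under $a\to a+1$ and agree as $a\to\infty$. The reflection formulas for $\psi$ and $\psi'$ then give
$$
I_0(b)=b(b+2)\Big[-\frac{\Phi^2}2+\frac{5\Phi}3-\frac{\pi^2}6+\frac{\pi^2}{2\cos^2\pi\nu}\Big]-\frac53b^2-\frac{15}4b+4\gamma_E+\frac{10}3 . \tag{14}
$$

We add the dependence of $\dot\beta_\lambda$ and $\Xi(c,\beta)$ on $B_2$ and $B_Y$. If the VLFs change $D_{W,Z}$ by $\delta D_{W,Z}$, their entire contribution to $S_2$ is
$$
\delta S_2=\kappa\big[2\,\delta D_W\,F(b_W)+\delta D_Z\,F(b_Z)\big],\qquad
F(b)=-\tfrac14I_0(b)+\tfrac{13}{72}b(b+2)+\tfrac12b . \tag{15}
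$$

For example, one vector-like quark doublet adds $2$ to $B_2$. At $g^2=0.3$ and $|\lambda|=0.01$ we have $b_W=15$, $\Phi\simeq2.686$ and $F\simeq209$. The $W$ term alone then adds about $1.6$ to the exponent, a factor of five in the integrand of Eq. (1).

VLFs that carry only color have $\delta S_2=0$. Through two loops they affect the rate only through the values of the running couplings.

## 5 Comparison with known limits and approximations

**Ultraviolet poles.** The derivation uses no two-loop renormalization group input. The single poles in Table 3, inserted in Eq. (10), give for the SM
$$
\gamma_h^{(2)}/\kappa^2\supset y_t^2\big(-\tfrac{27}4y_t^2+20g_3^2+\tfrac{45}8g^2+\tfrac{85}{24}g'^2\big)+\tfrac{15}8B_2g^4+\tfrac58B_Yg'^4 ,
$$
$$
\begin{aligned}
(\beta_\lambda^{(2)}-4\lambda\gamma_h^{(2)})/\kappa^2\supset{}&\;y_t^4\big(30y_t^2-32g_3^2-\tfrac83g'^2+24\lambda\big)-144\lambda^2y_t^2\\
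&+y_t^2\big(-\tfrac94g^4+\tfrac{21}2g^2g'^2-\tfrac{19}4g'^4\big)-2D_Wg^4-D_Z(g^2+g'^2)^2 .
\end{aligned}
$$
These are the known fermionic terms of the two-loop $\beta_\lambda$ [1]. Two pairs give the VLF terms quoted in Ref. [2].

**Large masses.** For $x,b\gg1$ the sums become momentum integrals. They must reproduce the two-loop effective potential functions of Ref. [17]:
$$
\begin{aligned}
-2I_{P,Q}&\to f_{FFS}(x,x,b)\mp xf_{\overline{FF}S}(x,x,b), & -2I_K&\to f_{FFS}(x,0,b),\\
-2I_{V,A}&\to f_{FFV}(x,x,b)\mp xf_{\overline{FF}V}(x,x,b), & -2I_M&\to f_{FFV}(x,0,b).
\end{aligned}
$$
We have verified these analytically at $x=0$, at $b=0$, and at first order in $x$. This tests the first four columns of Table 1.

**Small masses.** At first order in $b$ or $x$, one can instead work in flat space. Let $z=\ln(p^2/\bar\mu^2)$. Weighted with $p^2|h(p)|^2$, it has mean $\frac32-2\gamma_E$ and variance $\frac{79}{36}$ on the bounce.

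For a single vector boson, the Goldstone propagator in the bounce is the free one minus $2\kappa\,\Omega\Omega'$ times the logarithm of the squared distance, up to terms that decouple from transverse fields. In units of $\kappa Db/6$, the free part contributes $\langle\frac32z^2-\frac{13}2z+\frac{95}8\rangle$ and the rest contributes $3\gamma_E-\frac12$. The sum is $\frac{199}{24}+7\gamma_E+6\gamma_E^2$, which equals $6F'(0)$ from Eq. (15).

For gluon exchange, summation by parts in Eq. (9) gives
$$I_V(x,0)=x\big[-3\vartheta^2+14\vartheta-\tfrac{97}4+12\zeta(3)\big]+O(x^2),\qquad \vartheta=1-2\gamma_E .$$
Together with Eq. (13), a pair then contributes $-\kappa NCg_3^2x\,\langle-z^2+\frac{17}3z-\frac{131}{12}+4\zeta(3)\rangle$. This is the bounce average of the known $O(\alpha_s)$ scalar correlator [18].

**Running quartic.** Ref. [2] cautions against using $8\pi^2/3|\lambda|$ when $\beta_\lambda$ is not close to zero. Eq. (13) gives the corrections at each $R$ analytically. The $\beta_\lambda^2$ term, for example, is below $0.25\%$ of $S_0$ for $|\beta_\lambda/\lambda|<0.3$.

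A different definition of $R$ changes the integrand of Eq. (1) by a total derivative, and so does not affect a convergent integral. If $|\lambda|$ grows all the way to a cutoff, the integral is dominated by its endpoint and depends on the physics there. This is the situation of tunneling without a bounce [19].

## 6 Conclusions

We have obtained all fermion-dependent two-loop terms in the decay rate of the EW vacuum, Eqs. (10)–(13). They cover the SM fermions, any number of VLF families of the kind studied in Ref. [2], and arbitrary VLFs without Yukawa couplings. For the last class the answer is the closed form in Eq. (15).

An absolute two-loop lifetime needs in addition $S_{\rm bos}$, which is independent of the VLFs, and couplings matched and run to the corresponding order. We have not computed these and quote no lifetime. Our result also excludes the threshold region $M_{VL}R\sim1$, and the immediate vicinity of absolute stability, where $|\lambda|\lesssim\kappa y^4$ and the expansion about the Fubini–Lipatov bounce fails.

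## Appendix A: Fermionic self-energies on the sphere

In Appendices A and B, $Q,P,K,V,A,M$ denote bare quantities. We use
$$\alpha=\tfrac32-\epsilon,\qquad v=1-\epsilon,\qquad u=\tfrac12-\epsilon,\qquad j=\ell+\alpha,\qquad L=j^2-\alpha^2 .$$
Each loop carries the $\overline{\rm MS}$ factor $(e^{\gamma_E}/4\pi)^\epsilon$.

The propagator of a fermion of mass $m=\sqrt x$ is $f+k\,\gamma\cdot\nabla\theta$ times the spinor parallel transporter, where $\theta$ is now the geodesic distance [20]. The Dirac equation reads
$$
f'-\alpha\tan\tfrac\theta2\,f+mk=0,\qquad k'+\alpha\cot\tfrac\theta2\,k+mf=0 . \tag{A1}
$$
The solution regular at the antipode is
$$
k=\frac{|\Gamma(\frac d2+im)|^2}{(4\pi)^{d/2}\Gamma(\frac d2)}\,\sin\tfrac\theta2\;{}_2F_1\big(\tfrac d2+im,\tfrac d2-im;\tfrac d2;\cos^2\tfrac\theta2\big).
$$
In dimensional regularization $f(0)=\kappa mT$, where
$$
T=e^{\gamma_E\epsilon}\,\Gamma(1-\tfrac d2)\Big|\frac{\Gamma(\frac d2+im)}{\Gamma(1+im)}\Big|^2=t-\frac{x+r/2}{\epsilon}+O(\epsilon). \tag{A2}
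$$

The Dirac traces produce $\mathsf Q=k^2-f^2$, $\mathsf P=k^2+f^2$ and $\mathsf K=kk_0$, where $k_0$ belongs to the massless doublet partner. Their partial waves are $\kappa Q_\ell=\int_{S^d}\mathsf Q\,C_\ell$, and so on. Here $C_\ell$ is the Gegenbauer polynomial of index $\alpha$, normalized to 1 at $\theta=0$. The Higgs, neutral Goldstone and charged Goldstone self-energies are $-2\kappa Ny^2$ times $Q_\ell$, $P_\ell$ and $K_\ell$.

Let $w=\sin^{d-1}\theta$. For any functions $p,q$ of $\theta$, Eq. (A1) implies
$$
\begin{aligned}
\big[w(p'\mathsf P+q\mathsf Q+4mpfk)\big]'&=w\Big(p''-\frac{2\alpha q}{\sin\theta}-4xp\Big)\mathsf P+w\Big(q'-\frac{2\alpha p'}{\sin\theta}\Big)\mathsf Q,\\
\big[w(p'\mathsf K+mpfk_0)\big]'&=w\Big(p''-\frac{2\alpha p'}{\sin\theta}-xp\Big)\mathsf K .
\end{aligned}
$$
Define $(n_-,\tilde n_-)=(\ell,\ell+d-2)$, $(n_+,\tilde n_+)=(\ell+d-1,\ell+1)$ and $C_\pm=(n_\pm/\tilde n_\pm)C_{\ell\pm1}$. The Gegenbauer recurrences give
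$$
C_\ell''+\frac{2\alpha C_\pm'}{\sin\theta}=-n_\pm^2C_\ell,\qquad C_\pm''+\frac{2\alpha C_\ell'}{\sin\theta}=-\tilde n_\pm^2C_\pm .
$$
We integrate the first identity with $p=C_\ell$, $q=-C_\pm'$, and the second with $p=C_\ell-C_-$. The only boundary term comes from $wfk$ and $wfk_0$, which tend to $\kappa mT/{\rm Vol}(S^{d-1})$ at $\theta=0$. We obtain
$$
\begin{aligned}
n_\pm\tilde n_\pm Q_{\ell\pm1}&=(n_\pm^2+4x)P_\ell-4xT,\\
\tilde n_-(\ell^2+x)K_\ell&=\ell(\tilde n_-^2+x)K_{\ell-1}+(d-2)xT .
\end{aligned}\tag{A3}
$$
At $\ell=0$ these give $P_0=K_0=T$. Differentiating the coincident propagator with respect to $m$ gives $Q_0=\partial_m(mT)$.

A current correlator has components $(\Pi_\parallel,\Pi_\perp)$ along and across the geodesic. They are $(-\mathsf Q,\mathsf P)$ for the vector current, $(-\mathsf P,\mathsf Q)$ for the axial current, and $(-\mathsf K,\mathsf K)$ for the charged current. The transverse projector at level $\ell$ has parallel component $E=-d\,C_\ell'/(L\sin\theta)$. Its vanishing divergence fixes the perpendicular component to be $(d\,C_\ell-E\cos\theta)/(d-1)$. The transverse eigenvalue is therefore
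$$\frac1d\int_{S^d}\big[\Pi_\parallel E+\Pi_\perp(d\,C_\ell-E\cos\theta)\big].$$

By Eq. (A1), the combinations $\mathsf Q+\mathsf P\cos\theta$, $\mathsf P+\mathsf Q\cos\theta$ and $(1+\cos\theta)\mathsf K$ equal $-\sin\theta/(d-1)$ times $\mathsf P'+4mfk$, $\mathsf Q'$ and $\mathsf K'+mfk_0$, respectively. Integrating by parts, the eigenvalues are $\kappa/(d-1)$ times
$$
V_\ell=(d-2)P_\ell+\frac{4x}L(T-P_\ell),\qquad A_\ell=(d-2)Q_\ell,\qquad M_\ell=(d-2)K_\ell+\frac xL(T-K_\ell). \tag{A4}
$$
In units of $\kappa/(d-1)$, a neutral vector has self-energy $-4N(g_V^2V_\ell+g_A^2A_\ell)$, and each of $W^{1,2}$ has $-Ng^2M_\ell$. A massless Weyl fermion with coupling $g_L$ contributes $-2g_L^2V^0_\ell$. Mixed $Z$–photon self-energies do not enter at this order.

The fermionic one-loop counterterms add to $X_\ell$ the quantity
$$
\frac{\eta'}\epsilon\big[n_0\,(j^2-j_0^2)+n_Xx\big]. \tag{A5}
$$
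Here $(\eta',n_0,j_0)=(1,\frac12,\frac12)$ for scalars and $(d-1,\frac13,u)$ for vectors, and $n_X$ is listed in Table 2. Inserting Eqs. (A2) and (A5) in Eqs. (A3) and (A4), and letting $\epsilon\to0$, gives Eqs. (7) and (8).

## Appendix B: The two-loop sums

At $x=0$ we have $P_\ell=Q_\ell=K_\ell=c_\epsilon G_j$, with
$$
c_\epsilon=e^{\gamma_E\epsilon}\frac{\Gamma(\frac d2)^2\,\Gamma(1-\frac d2)}{\Gamma(d-1)},\qquad
G_j=\frac{\Gamma(j+\alpha)}{\Gamma(j+1-\alpha)}=j^{2-2\epsilon}\Big(1+\frac{G_1}{j^2}+\dots\Big),\qquad G_1=-\frac{\alpha uv}3 .
$$
The leading short-distance singularity is independent of the mass, which normalizes the homogeneous solutions of Eq. (A3). For $P$, $Q$ and $K$ they are $c_\epsilon G_j$ times
$$
\prod_{i\ge0}\frac{1+\frac{4x}{(\ell+2+2i)^2}}{1+\frac{4x}{(\ell+d-1+2i)^2}},\qquad
\prod_{i\ge0}\frac{1+\frac{4x}{(\ell+1+2i)^2}}{1+\frac{4x}{(\ell+d+2i)^2}},\qquad
\prod_{i\ge0}\frac{1+\frac{x}{(\ell+1+i)^2}}{1+\frac{x}{(\ell+d-1+i)^2}} .
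$$
The source $xT$ adds a series that starts at $1/j^2$. Expanding the products with the Euler–Maclaurin formula and using Eq. (A4), we find
$$
X_\ell=\eta\,c_\epsilon G_j\Big[1+\frac{a_1x}{j^2}+\frac{a_2x^2+a_3x}{j^4}+\dots\Big]+\frac{a_T\,xT}{j^2}+\dots, \tag{B1}
$$
with $\eta=1$ for scalars and $\eta=d-2$ for vectors.

**Table 2.** Coefficients in Eqs. (A5) and (B1).

| $X$ | $a_1$ | $a_2$ | $a_3$ | $a_T$ | $n_X$ |
|---|---|---|---|---|---|
| $Q$ | $4\alpha$ | $8\alpha(\alpha-1)$ | $4\alpha(\alpha^2-1)$ | $-8\alpha/d$ | 3 |
| $P$ | $4u$ | $8u(u-1)$ | $4u(u^2-1)$ | $4/d$ | 1 |
| $K$ | $2v$ | $2v^2-v$ | $2v(v^2-\frac14)$ | $-2v/d$ | 1 |
| $V$ | $4u-\frac2v$ | $8u(u-1)-\frac{8u}v$ | $4u(u^2-1)-\frac{2\alpha^2}v$ | $16\alpha/d$ | 0 |
| $A$ | $4\alpha$ | $8\alpha(\alpha-1)$ | $4\alpha(\alpha^2-1)$ | $-16\alpha v/d$ | 2 |
| $M$ | $2v-\frac1{2v}$ | $2v^2-v-1$ | $2v(v^2-\frac14)-\frac{\alpha^2}{2v}$ | $4\alpha\epsilon/d$ | 1/2 |

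The number of scalar harmonics per unit volume is $\kappa\,\omega\,2jG_j$, with $\omega=e^{\gamma_E\epsilon}/\Gamma(\frac d2)$. For transverse vectors it is multiplied by $(d-1)L/(j^2-u^2)$. The propagator is $1/(j^2-j_0^2+b)$.

With the counterterm (A5) included, each term of the sum is finite as $\epsilon\to0$. The only remaining poles come from the terms $R_1j^{-1-2\epsilon}+R_2j^{-1-4\epsilon}$ in its large-$j$ expansion. Since $\sum j^{-1-\delta}-1/\delta$ is analytic at $\delta=0$, the $d$-dimensional sum is
$$
{\rm fp}\sum\Big|_{d=4}+\frac{R_1}{2\epsilon}+\frac{R_2}{4\epsilon}+O(\epsilon). \tag{B2}
$$
Let $h_1=G_1+\frac14$ for scalars and $h_1=G_1+u^2-2v$ for vectors, and let $h_2=h_1+G_1$. After subtracting the false vacuum, Eqs. (A5) and (B1) give
$$
\begin{aligned}
R_1&=2\omega\Big[a_TxT+\frac{\eta'}\epsilon(n_Xx-n_0b)(h_1-b)\Big],\\
R_2&=2\omega\eta c_\epsilon\big[a_2x^2-a_1xb+b^2+(a_3+a_1h_2)x-(h_2+j_0^2)b\big].
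\end{aligned}\tag{B3}
$$

We must also include the one-loop fermion graph with the mass counterterm $\delta m/m=(\beta_y/y-\gamma_h)/2\epsilon$. By Eq. (2), this is the same as adding $-a_T|_{\epsilon=0}\,xT/\epsilon$ in each channel. It cancels the nonlocal pole.

The remaining poles are removed by the two-loop counterterms, which multiply $\phi^4$ and $r\phi^2$. We therefore insert Eq. (A2), write the terms linear in $x$ or $b$ as multiples of $xr$ or $br$, and expand in $\epsilon$. We may set $\omega=1/v$ and $c_\epsilon=-1/(4u\epsilon)$, because the omitted $\pi^2\epsilon^2$ terms cancel between $R_1$ and $R_2$. The poles are in Table 3. The finite parts, at $r=2$, are Table 1.

**Table 3.** Coefficients of $(1/\epsilon^2,\ 1/\epsilon)$.

| $X$ | $x^2$ | $xb$ | $xr$ | $b^2$ | $br$ |
|---|---|---|---|---|---|
| $Q$ | −3/2, 2 | −3/2, 1/2 | −3/4, 5/8 | 1/4, −1/4 | 0, 0 |
| $P$ | 1/2, 0 | −1/2, −1/2 | 1/4, 1/8 | 1/4, −1/4 | 0, 0 |
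| $K$ | −1/4, 1/4 | −1/2, 0 | −1/8, 3/16 | 1/4, −1/4 | 0, 0 |
| $V$ | 3, −1 | 0, −3 | 3/2, −5/4 | 1/2, −2/3 | 1/2, −5/12 |
| $A$ | −3, 1 | −3, 2 | −9/2, −5/4 | 1/2, −2/3 | 1/2, −5/12 |
| $M$ | 0, 0 | −3/4, −1/4 | −3/4, −5/8 | 1/2, −2/3 | 1/2, −5/12 |

Each boson contributes half the trace of its propagator times its self-energy, and $\kappa\,{\rm Vol}(S^4)=1/6$. The self-energies of Appendix A then give Eqs. (10) and (11).

For $S_{\rm tad}$ we need the tadpole $\tau=\phi\,\partial S_1/\partial\phi$, with the couplings held fixed. A pair contributes $-\frac23Nxt$ and the Jacobian contributes $-8$. By Eq. (B2), a real scalar and a real vector contribute
$$
\frac b6\Big[{\rm fp}\sum\frac{2j\Lambda}{\Lambda+b}+\frac{11}{12}-b\Big],\qquad
\frac b6\Big[3\,{\rm fp}\sum\frac{2jL}{\Lambda+b}-\frac{21}4-b\Big]=U(b).
$$
The first bracket is $12\gamma_E-\frac{86}5$ for the Higgs and $4\gamma_E-\frac{14}3$ for each Goldstone field. The $\ell=0$ Higgs mode has eigenvalue $-4$, so
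$$S_{\rm tad}=\frac{\tau^2}{8\phi^2\,{\rm Vol}(S^4)}=\frac{\tau^2}{16S_0},$$
which is Eq. (12).

## Appendix C: Terms due to the running couplings

The bare action with $s\ne0$ is that of a theory with position-dependent $\overline{\rm MS}$ couplings, evaluated at the scale $\bar\mu e^s$, and zero bare mass. Such a theory needs a mass counterterm quadratic in the gradients of the couplings [14]. The relevant one-loop divergence is
$$
\frac1{2\epsilon}\int\big[\gamma_h\,\phi(-\nabla^2+r)\phi+\Xi(\nabla c,\nabla c)\,\phi^2\big]. \tag{C1}
$$

To derive it, note that a fermion loop gives $\kappa N[\nabla(y\phi)]^2/2\epsilon$. For a gauge field with action $F^2/4g^2$, let $1/g^2$ have a relative variation $p$ with momentum $q$. At first order, $\langle A^2\rangle=3\kappa\nabla^2g^2/2\epsilon$. At second order, the divergence of $\int\langle A^2\rangle$ is
$$
-g^2|p|^2(d-2)\int_k\frac{k^2q^2-(k\cdot q)^2}{k^4(k+q)^2}\;\to\;-\frac{6\kappa}\epsilon\int(\nabla g)^2 .
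$$
Both multiply $\phi^2/8$. The first-order term cancels when the Goldstone–vector graph, $-3\kappa g^2(\nabla\phi)^2/8\epsilon$, is brought to the form (C1). Summing over the four EW gauge fields gives Eq. (3).

The bare and renormalized Higgs mass terms are thus related by
$$
m_{H0}^2=\Big(1+\frac{\gamma_m}{2\epsilon}\Big)m_H^2-\frac{\Xi(\nabla c,\nabla c)}\epsilon-\frac1{\epsilon^2}\Big[\frac12\Xi(\nabla c,\nabla\beta)+\frac14\gamma_m\Xi(\nabla c,\nabla c)\Big]+\dots
$$
The double pole is fixed by the $\mu$-independence of $m_{H0}^2$. The omitted two-loop single poles do not contribute at order $s^2$. In $d$ dimensions $\nabla c=(\beta-\epsilon c)\nabla s$, and $\nabla\beta=-3\epsilon\beta\nabla s$ to the order needed. Solving $m_{H0}^2=0$ gives
$$
m_H^2=-\Big[\frac12\Xi(c,\beta)+\frac14\gamma_m\Xi(c,c)\Big](\nabla s)^2 . \tag{C2}
$$

Everything is now finite. The one-loop term linear in $s$ averages to zero, so it remains to extremize the classical action with the mass (C2) and the quartic $\lambda+\beta_\lambda s+\frac12\dot\beta_\lambda s^2$.

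Let $s_\ell$ be the component of $s$ at level $\ell$. The Higgs modes with $\ell\ge2$ have eigenvalue $L-4$ and respond to the source $\beta_\lambda\phi^3s$. The $\ell=1$ modes are fixed by our constraint on the bare field. That field is proportional to $1+\gamma_hs$ times the locally renormalized one, whose $\ell=1$ part is therefore $-\gamma_hs_1\phi$. With brackets denoting averages over the sphere,
$$
S_{\rm run}=\frac{8\pi^2}3\Big[\frac{\dot\beta_\lambda\phi^4}8\langle s^2\rangle+\frac{\phi^2}2\langle m_H^2\rangle-\frac{\beta_\lambda^2\phi^6}2\sum_{\ell\ge2}\frac{\langle s_\ell^2\rangle}{L-4}-\gamma_h\beta_\lambda\phi^4\langle s_1^2\rangle\Big].
$$
Projecting Eq. (4) on $C_\ell$ gives $\langle s_\ell^2\rangle=6(2\ell+3)/[L^2(L+2)]$. By partial fractions,
$$
\langle s^2\rangle=\frac{13}{36},\qquad\langle(\nabla s)^2\rangle=2,\qquad\langle s_1^2\rangle=\frac5{16},\qquad\sum_{\ell\ge2}\frac{\langle s_\ell^2\rangle}{L-4}=\frac{19}{2880}.
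$$
Setting $\phi^2=2/|\lambda|$ yields Eq. (13).
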